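\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newtheorem*{thmA}{Theorem 5.1}
\newtheorem*{thmB}{Theorem 4.4}
\newtheorem*{thmC}{Theorem 3.2}

\newcommand{\bt}{\circledast}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{Nonabelian homology of finite groups is finite in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
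\subjclass[2010]{20J05, 20J99, 18G10, 18G50, 20F24}
\keywords{Nonabelian homology groups, Inassaridze's tensor product, relative homology, Schur multiplier, closure properties, finite groups}

\begin{document}

\begin{abstract}
Inassaridze's nonabelian homology groups $H_n(G,A)$ are defined for any two groups which act on each other. For finite $G$ and $A$ with arbitrary actions, their finiteness was known only for $n\le 1$. We prove it for all $n$. More precisely, if $G$ is finite, then $|G|$ annihilates $H_n(G,A)$ for $n\ge2$, and $H_n(G,A)$ is finite for $n\ge1$ whenever $A$ is finitely generated. The proof rests on a formula which holds for all groups and all actions. For $n\ge3$, the group $H_n(G,A)$ is the relative homology of the pair $(G\rtimes A,A)$ with coefficients in an explicit module, and for $n=2$ it embeds in that homology. We also prove that a class of groups closed under subgroups, quotients and extensions is closed under Inassaridze's tensor product if and only if it is closed under Schur multipliers. This removes the compatibility conditions from the closure theorems for finite $p$-groups, polycyclic groups and locally finite groups.
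\end{abstract}

\maketitle

\section{Introduction}

The nonabelian tensor product of R. Brown and J.-L. Loday \cite{BL87} is defined for two groups whose actions on each other are compatible. In \cite{Gui88}, D. Guin uses it to define homology in degrees $0$ and $1$ with coefficients in a crossed module. In \cite{Ina96a}, N. Inassaridze drops the compatibility conditions and takes left derived functors. He obtains groups $H_n(G,A)$, $n\ge0$, for any two groups $G$ and $A$ which act on each other. These are the usual homology groups when $A$ is a $G$-module acting trivially on $G$.

Throughout, $G$ and $A$ act on themselves by conjugation and on each other by arbitrary automorphisms, written ${}^{g}a$ and ${}^{a}g$. The free product $G\ast A$ then acts on both groups, and we put $[g,a]=gag^{-1}a^{-1}$. We use both semidirect products, as quotients of $G\ast A$. In $G\rtimes A$ we have $aga^{-1}={}^{a}g$, and in $A\rtimes G$ we have $gag^{-1}={}^{g}a$. The augmentation ideal of a group $K$ is denoted by $IK$, and $H_n(K)$ means $H_n(K,\Z)$.

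\begin{defn}[See {\cite{Ina96a,KT26}}]
The general tensor product $G\bt A$ has generators $g\bt a$, where $g\in G$ and $a\in A$, and relations
\begin{align}
xg\bt a&=(x\bt{}^{g}a)(g\bt a),\tag{1.1.1}\\
g\bt ba&=(g\bt a)({}^{a}g\bt b),\tag{1.1.2}
\end{align}
for $x,g\in G$ and $a,b\in A$. Inassaridze's tensor product $G\otimes A$ is its quotient by the relations
\begin{equation}
(g\otimes a)(x\otimes b)(g\otimes a)^{-1}={}^{[g,a]}x\otimes{}^{[g,a]}b.\tag{1.1.3}
\end{equation}
\end{defn}

Putting $x={}^{g}g'$ and $b={}^{a}a'$ turns (1.1.1) and (1.1.2) into their customary forms. For compatible actions, both products agree with that of Brown and Loday.

Fix $A$, and let $\cA_A$ be the category of groups $G$ equipped with an action of $G$ on $A$ and an action of $A$ on $G$. Its morphisms are the homomorphisms $f$ with $f({}^{a}g)={}^{a}f(g)$ and ${}^{f(g)}a={}^{g}a$. Let $\mathcal F(G)$ be the free group on the symbols $|g|$, $g\in G$. It acts on $A$ through $G$, and $A$ acts on it by ${}^{a}|g|=|{}^{a}g|$. Then $\mathcal F$ is a cotriple on $\cA_A$, and it gives a simplicial resolution $F_\bullet\to G$ with $F_n=\mathcal F^{n+1}(G)$.

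\begin{defn}[See {\cite{Ina96a}}]
Let $A'$ be the normal subgroup of $A$ generated by the elements
\begin{equation}
{}^{({}^{a}g)}b\,\big({}^{aga^{-1}}b\big)^{-1},\qquad g\in G,\ a,b\in A,\tag{1.2.1}
\end{equation}
and let $\lambda'\colon G\otimes A\to A/A'$ be the homomorphism with $\lambda'(g\otimes a)={}^{g}aa^{-1}A'$. The nonabelian homology groups are
\[
H_0(G,A)=\coker\lambda',\qquad H_1(G,A)=\ker\lambda',\qquad H_n(G,A)=\pi_{n-1}(F_\bullet\otimes A)\quad(n\ge2).
\]
\end{defn}

We will compare these groups with the following classical ones. The group $G\rtimes A$ acts on the set $G$, with $G$ acting by left multiplication and $A$ by the given action. Hence it acts on the homogeneous bar resolution $\Z[G^{\bullet+1}]$.

\begin{defn}[See {\cite{Ada54,Hoc56}}]
For a right $G\rtimes A$-module $M$, let $H_n^A(G,M)$ be the homology of the complex
\[
C_q(G,M)=M\otimes_{G\rtimes A}\Z[G^{q+1}]\cong M\otimes_A\Z[G^q].
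\]
This is the Adamson--Hochschild homology of $G\rtimes A$ relative to $A$.
\end{defn}

Our coefficient module is a quotient of $IA$. We regard $IA$ as a right $A\rtimes G$-module, with $A$ acting by right multiplication and $\xi\cdot g={}^{g^{-1}}\xi$.

\begin{defn}\label{def:B}
Let $D$ be the subgroup of $A$ generated by the elements ${}^{g}aa^{-1}$, and put
\[
B=B(G,A)=IA\big/\big(ID\cdot IA+I(A')\big).
\]
\end{defn}

Lemma~\ref{lem:B} shows that $B$ is a right $G\rtimes A$-module. It is an extension of the augmentation ideal of $H_0(G,A)=A/D$ by the abelianization of $D/A'$.

In positive degrees, the usual homology of a finite group $G$ is annihilated by $|G|$, and it is finite for finitely generated coefficients. For nonabelian homology, even the case of finite coefficients has taken a long time. Ellis \cite{Ell87} proves that $G\otimes A$ is finite for finite groups with compatible actions. Compatibility is weakened in \cite{Ina96b} and \cite{LT12}, and it is removed by Kalithasan and Thomas \cite{KT26}. They deduce that $H_0(G,A)$ and $H_1(G,A)$ are finite for finite $G$ and $A$. Their theorem does not apply in higher degrees, since the groups $F_n$ are infinite. Some sufficient conditions for finiteness are given in \cite{II99}, but we know of no earlier result for $n\ge2$ and arbitrary actions.

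There is a parallel line of work on classes of infinite groups. The nonabelian tensor product preserves polycyclic groups \cite{Mor07b} and locally finite groups of finite exponent \cite{Mor08}, and further classes are treated in \cite{DLT17,DLP20}. These theorems concern compatible actions.

Our first main result settles the finiteness problem in every degree.

\begin{thmA}
Let $G$ be a finite group, and let $G$ and $A$ act on each other arbitrarily.
\begin{enumerate}
\item[(i)] For every $n\ge2$, the group $H_n(G,A)$ is annihilated by $|G|$.
\item[(ii)] If $A$ is finitely generated, then $H_n(G,A)$ is finite for every $n\ge1$.
\end{enumerate}
\end{thmA}

In degrees $n\ge2$, this follows from a formula which needs no hypothesis on the groups or on the actions.

\begin{thmB}
Let $G$ and $A$ be any groups acting on each other. Then
\[
H_n(G,A)\cong H_n^A(G,B)\qquad\text{for all }n\ge3,
\]
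and $H_2(G,A)$ embeds in $H_2^A(G,B)$.
\end{thmB}

In particular, the higher nonabelian homology groups can be computed by linear algebra. We carry this out for groups of coprime order and for the pair of Klein four groups considered in \cite{KT26}. Our last main result concerns the tensor product itself.

\begin{thmC}
Let $\X$ be a class of groups closed under subgroups, quotients and extensions. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $H_2(G)\in\X$ for all $G\in\X$;
\item[(ii)] $G\bt A\in\X$ for all $G,A\in\X$ and all mutual actions;
\item[(iii)] $G\otimes A\in\X$ for all $G,A\in\X$ and all mutual actions.
\end{enumerate}
\end{thmC}

For the class of finite groups, this recovers \cite[Corollary~3.4]{KT26}. It also extends the above theorems of \cite{Mor07b,Mor08} to arbitrary actions.

\subsection*{Strategy of the proof}

The abelianization of $G\bt A$ is an ordinary tensor product of augmentation ideals, namely $IA\otimes_{G\ast A}IG$. Together with the conjugation formula of \cite{KT26}, this gives Theorem~3.2. It also leads to an epimorphism $\Theta\colon G\otimes A\to B\otimes_{G\rtimes A}IG$. The main point is that the kernel of $\Theta$ does not change along split epimorphisms in $\cA_A$. The kernel is therefore constant on the resolution $F_\bullet$, and only an abelian group contributes to the higher homotopy groups. Section~2 contains the preliminary results, and Section~3 the closure theorem. In Section~4 we compute the nonabelian homology groups, and in Section~5 we apply the computation to finite groups.

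\section{Preliminaries}

We use Schur's theorem in the following form. It is a consequence of the five-term exact sequence \cite[VII.6.4]{Bro82}.

\begin{lem}\label{lem:schur}
For every group $T$, the group $[T,T]\cap Z(T)$ is a quotient of $H_2(T/Z(T))$. In particular, $[T,T]$ is finite if $T/Z(T)$ is finite.
\end{lem}

The formula in the next lemma is \cite[Lemma~2.5]{KT26}, in the case of self-actions by conjugation. We include its short proof.

\begin{lem}\label{lem:conj}
Let $T$ be $G\bt A$ or $G\otimes A$. For $g\in G$ and $a\in A$, put $u=g({}^{a}g)^{-1}$ and $v={}^{g}aa^{-1}$. Then, for all $x\in G$ and $b\in A$,
\begin{equation}
(g\bt a)(x\bt b)(g\bt a)^{-1}={}^{v}x\bt{}^{u}b.\tag{2.2.1}
\end{equation}
Consequently $T/Z(T)$ is a quotient of a subgroup of $\bar A\times\bar G$, where $\bar A$ and $\bar G$ are the images of $A$ in $\Aut(G)$ and of $G$ in $\Aut(A)$.
\end{lem}

\begin{proof}
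Expanding $xg\bt ba$ with (1.1.1) first, and then with (1.1.2) first, gives
\[
(x\bt{}^{g}a)\big({}^{({}^{g}a)}x\bt{}^{g}b\big)(g\bt a)({}^{a}g\bt b)=(x\bt{}^{g}a)(g\bt a)\big({}^{a}x\bt{}^{({}^{a}g)}b\big)({}^{a}g\bt b).
\]
Cancel the outer factors, and rename ${}^{a}x$ and ${}^{({}^{a}g)}b$ as $x$ and $b$. This is (2.2.1).

Consider the pairs $(\alpha,\beta)\in\bar A\times\bar G$ for which some inner automorphism of $T$ sends every $x\bt b$ to $\alpha(x)\bt\beta(b)$. They form a subgroup, which maps homomorphically to $\Inn(T)$. This map is onto by (2.2.1).
\end{proof}

The ideal $IG$ is a left $G\rtimes A$-module and $IA$ is a right $A\rtimes G$-module. Thus both are modules over $G\ast A$.

\begin{prop}\label{prop:ab}
There is an isomorphism
\[
(G\bt A)^{ab}\cong IA\otimes_{G\ast A}IG,\qquad g\bt a\mapsto(a-1)\otimes(1-g^{-1}).
\]
\end{prop}

\begin{proof}
Put $e(g,a)=(a-1)\otimes(1-g^{-1})$. The group $IA\otimes_\Z IG$ is free abelian on the elements $e(g,a)$ with $g\ne1$ and $a\ne1$. We have
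\begin{align*}
(a-1)\otimes g^{-1}(1-x^{-1})&=e(xg,a)-e(g,a),&(a-1)\cdot g^{-1}\otimes(1-x^{-1})&=e(x,{}^{g}a),\\
(b-1)a\otimes(1-g^{-1})&=e(g,ba)-e(g,a),&(b-1)\otimes a\cdot(1-g^{-1})&=e({}^{a}g,b).
\end{align*}
So the relations which make the tensor product balanced over $G$ and over $A$ are the abelianized relations (1.1.1) and (1.1.2). The latter also imply $1\bt a=g\bt1=1$. Hence the two groups have the same presentation.
\end{proof}

We will need two standard facts about relative homology.

\begin{lem}\label{lem:rel}
Let $M$ be a right $G\rtimes A$-module.
\begin{enumerate}
\item[(i)] If $G$ is finite, then $|G|$ annihilates $H_n^A(G,M)$ for $n\ge1$.
\item[(ii)] If $G$ is free on a basis which is permuted by $A$, then the complex
\[
\cdots\to C_2(G,M)\to C_1(G,M)\to M\otimes_{G\rtimes A}IG\to0
\]
is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $h(g_0,\dots,g_q)=\sum_{x\in G}(x,g_0,\dots,g_q)$ commutes with the action of $G\rtimes A$. It satisfies $dh+hd=|G|$ in positive degrees.

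(ii) The exact complex
\[
\cdots\to\Z[G^3]\to\Z[G^2]\to IG\to0
\]
splits over $A$, by the contraction $(g_0,\dots,g_q)\mapsto(1,g_0,\dots,g_q)$. Each $\Z[G^{q+1}]$ is induced from the $A$-module $\Z[G^q]$. If $Y$ is the given basis, then $IG$ is free over $\Z G$ on the elements $y-1$, $y\in Y$, and so $IG$ is induced from $\Z[Y]$. A homomorphism from an induced module lifts through every $A$-split epimorphism. By induction on the degree, the complex therefore has a contraction over $G\rtimes A$. Hence it stays exact after tensoring with $M$.
\end{proof}

\section{Closure properties of $G\bt A$ and of Inassaridze's tensor product}

In this section $\X$ is a class of groups closed under subgroups, quotients and extensions. We first treat the tensor product of a group with a module.

\begin{lem}\label{lem:module}
Suppose that $H_2(K)\in\X$ for all $K\in\X$. If $G\in\X$ and $M$ is a $G$-module whose additive group lies in $\X$, then $M\otimes_GIG\in\X$.
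\end{lem}

\begin{proof}
By the exact sequence $0\to H_1(G,M)\to M\otimes_GIG\to M$, it suffices to show that $H_1(G,M)\in\X$. This group is the term $E^2_{1,1}$ in the Lyndon--Hochschild--Serre spectral sequence of $M\rtimes G$. The extension splits, so the differential $E^2_{3,0}\to E^2_{1,1}$ vanishes. Hence $H_1(G,M)=E^\infty_{1,1}$ is a subquotient of $H_2(M\rtimes G)$, which lies in $\X$.
\end{proof}

\begin{thm}\label{thm:closure}
Let $\X$ be a class of groups closed under subgroups, quotients and extensions. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $H_2(G)\in\X$ for all $G\in\X$;
\item[(ii)] $G\bt A\in\X$ for all $G,A\in\X$ and all mutual actions;
\item[(iii)] $G\otimes A\in\X$ for all $G,A\in\X$ and all mutual actions.
\end{enumerate}
\end{thm}

\begin{proof}
Since $G\otimes A$ is a quotient of $G\bt A$, (ii) implies (iii). The group $H_2(G)$ is a subgroup of the exterior square of $G$, which is a quotient of the tensor square \cite{BL87}. So (iii) implies (i).

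Assume (i), let $G,A\in\X$, and put $T=G\bt A$. Lemma~\ref{lem:conj} gives $T/Z(T)\in\X$, and then Lemma~\ref{lem:schur} gives $[T,T]\in\X$. It remains to show that $T^{ab}\in\X$.

Let $N$ be the image in $A\rtimes G$ of the kernel of $G\ast A\to G\rtimes A$. It is a normal subgroup of $A\rtimes G$, and it lies in $\X$. Since that kernel acts trivially on $IG$, Proposition~\ref{prop:ab} gives
\[
T^{ab}\cong(IA)_N\otimes_{G\ast A}IG,
\]
where the subscript denotes coinvariants. Let $W$ and $J$ be the kernel and the image of $(IA)_N\to(\Z A)_N$. By the homology sequence of $0\to IA\to\Z A\to\Z\to0$, the group $W$ is a quotient of $N^{ab}$. Thus $W\in\X$.

The module $\Z A$ is the permutation module on the right cosets of $G$ in $A\rtimes G$. Hence $(\Z A)_N$ is the permutation module on the cosets of $GN$. This subgroup is normal, because $aga^{-1}\equiv{}^{a}g$ modulo $N$. So $G$ acts trivially on $J$, and $J\otimes_{G\ast A}IG\cong J\otimes_AG^{ab}$. We obtain an exact sequence
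\[
W\otimes_GIG\longrightarrow T^{ab}\longrightarrow J\otimes_AG^{ab}\longrightarrow0.
\]
The last term is a quotient of $IA\otimes_AG^{ab}$. Both outer terms lie in $\X$ by Lemma~\ref{lem:module}, and hence so does $T^{ab}$.
\end{proof}

\begin{cor}\label{cor:classes}
Let $\pi$ be a set of primes. Each of the following classes is closed under $\bt$ and $\otimes$, for arbitrary mutual actions:
\begin{enumerate}
\item[(i)] finite $\pi$-groups, and locally finite $\pi$-groups;
\item[(ii)] polycyclic groups, and polycyclic-by-finite groups;
\item[(iii)] solvable groups, solvable-by-finite groups, and amenable groups;
\item[(iv)] locally finite groups of finite exponent.
\end{enumerate}
Moreover, in case {\rm(iv)} the exponent of $G\bt A$ is bounded in terms of the exponents of $G$ and $A$ alone.
\end{cor}

\begin{proof}
We check condition (i) of Theorem~\ref{thm:closure}. For a finite group $K$, the group $H_2(K)$ is finite and is annihilated by $|K|$. Its exponent is bounded in terms of the exponent of $K$ by \cite{Mor07a}. Since homology commutes with direct limits, this gives (i) and (iv). The groups in (ii) are finitely presented, so their multipliers are finitely generated. The classes in (iii) contain all abelian groups.

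Suppose that $G_i$ and $A_i$ are locally finite of exponent dividing $e$, and that the groups $G_i\bt A_i$ have unbounded exponent. Let $G$ and $A$ be the restricted direct products of the $G_i$ and of the $A_i$, acting on each other componentwise. Then $G\bt A$ maps onto every $G_i\bt A_i$, which contradicts (iv).
\end{proof}

\section{Computation of the nonabelian homology groups}

We begin with the module $B$ of Definition~\ref{def:B}. Put $B_0=IA/ID\cdot IA$, and write $\cl b$ for the class of $b-1$ in $B_0$ or in $B$.

\begin{lem}\label{lem:B}
The group $B_0$ is a right $G\ast A$-module, and $B$ is its largest quotient on which $G\ast A$ acts through $G\rtimes A$. There is an exact sequence of modules
\begin{equation}
0\to(D/A')^{ab}\to B\to I(A/D)\to0,\tag{4.1.1}
\end{equation}
in which $A$ acts trivially on the kernel and $G$ acts trivially on the quotient. Moreover,
\begin{equation}
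\cl b\,d=\cl{d^{-1}bd}\qquad\text{for all }b\in A,\ d\in D.\tag{4.1.2}
\end{equation}
\end{lem}

\begin{proof}
For $\phi,\psi\in\Aut(A)$, the elements $c(b)=\phi(b)\psi(b)^{-1}$ satisfy $c(bb')={}^{\phi(b)}c(b')\,c(b)$, so they generate a normal subgroup. Hence $D$ is normal in $A$, and the elements (1.2.1) generate $A'$ as a subgroup. The group $D$ is $G$-invariant and $G$ acts trivially on $A/D$. Therefore $A'\le D$, and $ID\cdot IA$ is a submodule of $IA$.

The homology sequence of the left $D$-modules $0\to IA\to\Z A\to\Z\to0$ gives an exact sequence
\[
0\to D^{ab}\to B_0\to I(A/D)\to0,
\]
where the first map sends $d$ to $\cl d$. In $B_0$ we have $(d-1)(b-1)=0$ for $d\in D$ and $b\in A$. This says that $A$ acts trivially on $D^{ab}$, and also that $\cl{db}=\cl d+\cl b$. It follows that $\cl b\,d=\cl{bd}-\cl d=\cl{d^{-1}bd}$, which is (4.1.2).

Let $W$ be the subgroup of $B_0$ generated by the elements $\beta({}^{a}g-aga^{-1})$ with $\beta\in B_0$. In $A\rtimes G$ we have $ag^{-1}a^{-1}=g^{-1}v$, where $v={}^{g}aa^{-1}\in D$. So (4.1.2) yields
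\[
\cl b\,\big(({}^{a}g)^{-1}-ag^{-1}a^{-1}\big)=\cl{{}^{({}^{a}g)}b}-\cl{v^{-1}\,{}^{g}b\,v}=\cl{{}^{({}^{a}g)}b}-\cl{{}^{aga^{-1}}b}.
\]
This is $\cl c$, where $c$ is the element (1.2.1). Hence $W$ is the image of $A'$ in $D^{ab}$, and $B=B_0/W$.

It remains to see that $W$ is a submodule. The group $A$ acts trivially on it. Let $w=\beta({}^{a}g-aga^{-1})$ and $x\in G$. Since $w$ and $wx$ lie in $D^{ab}$, we have
\[
wx=w\,axa^{-1}=\beta\big({}^{a}(gx)-agxa^{-1}\big)-(\beta\,{}^{a}g)\big({}^{a}x-axa^{-1}\big)\in W.\qedhere
\]
\end{proof}

If $G'\to G$ is a surjective morphism in $\cA_A$, then $G'$ and $G$ determine the same subgroups $D$ and $A'$. Hence $B(G',A)=B(G,A)$.

\begin{lem}\label{lem:theta}
There is an epimorphism
\[
\Theta_G\colon G\otimes A\to B\otimes_{G\rtimes A}IG,\qquad g\otimes a\mapsto\cl a\otimes(1-g^{-1}).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:ab}, the formula defines an epimorphism on $G\bt A$. We check (1.1.3). Put $u=g({}^{a}g)^{-1}$ and $v={}^{g}aa^{-1}$. The element $[g,a]$ maps to $u$ in $G\rtimes A$ and to $v$ in $A\rtimes G$. So $u$ and $v$ act in the same way on $B$, and the right hand side of (1.1.3) is $uxu^{-1}\otimes vbv^{-1}$. By (4.1.2), its image is
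\begin{align*}
\cl{vbv^{-1}}\otimes u(1-x^{-1})u^{-1}&=\cl b\otimes(1-x^{-1})u^{-1}\\
&=\cl b\otimes(1-x^{-1})+\beta\otimes(u^{-1}-1),
\end{align*}
where $\beta=\cl b(1-x^{-1})$. We must show that the last term is zero.

Both $\beta$ and $\beta g$ lie in the kernel of (4.1.1), so $A$ fixes them. Therefore $\beta\otimes({}^{a}g-1)=\beta\otimes(g-1)$ and $\beta\,{}^{a}g=\beta aga^{-1}=\beta g$. Since $u^{-1}-1=({}^{a}g-1)+{}^{a}g\,(g^{-1}-1)$, we get
\[
\beta\otimes(u^{-1}-1)=\beta\otimes(g-1)+\beta\otimes g(g^{-1}-1)=0.\qedhere
\]
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:split}
Let $f\colon G'\to G$ be a morphism in $\cA_A$ which has a section $s$ in $\cA_A$. Then $f$ induces an isomorphism $\ker\Theta_{G'}\to\ker\Theta_G$.
\end{prop}

\begin{proof}
The induced map is onto, since $s$ gives a section of it. So it suffices to prove that $\Theta_{G'}$ is injective on the kernel of $G'\otimes A\to G\otimes A$.

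The group $K=\ker f$ is $A$-invariant and acts trivially on $A$. By (2.2.1), the elements $k\otimes b$ with $k\in K$ and $b\in A$ are central in $G'\otimes A$. Let $V$ be the subgroup which they generate. By (1.1.1), the coset $(g\otimes a)V$ depends only on $f(g)$ and $a$, and these cosets satisfy the defining relations of $G\otimes A$. Hence $V$ is the kernel of $G'\otimes A\to G\otimes A$.

By (1.1.1), the map $k\mapsto k\otimes b$ is a homomorphism on $K$. So there is an epimorphism
\[
\psi\colon IA\otimes_\Z K^{ab}\to V,\qquad(b-1)\otimes k\mapsto k\otimes b.
\]
Here $K^{ab}$ is a left $G'\rtimes A$-module, with $G'$ acting by conjugation. We claim that $\psi$ factors through $B\otimes_{G'\rtimes A}K^{ab}$.

First, (1.1.2) says that $\psi$ is balanced over $A$. Next, let $g\in G'$. Applying (1.1.1) to the two factorizations $gk={}^{g}k\cdot g$ gives
\[
(g\otimes b)(k\otimes b)=({}^{g}k\otimes{}^{g}b)(g\otimes b).
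\]
As $k\otimes b$ is central, it equals ${}^{g}k\otimes{}^{g}b$. So $\psi$ is balanced over $G'$. Finally, let $v={}^{g}aa^{-1}$. Relation (1.1.3), with $x=k$, gives
\[
\psi\big((b-1)\otimes k\big)=\psi\big((vbv^{-1}-1)\otimes[g,a]\cdot k\big)=\psi\big((vb-v)\otimes k\big),
\]
because $[g,a]$ acts on $IA$ as right multiplication by $v$. Thus $\psi$ vanishes on $(v-1)IA\otimes K^{ab}$. The elements $v$ generate $D$, so the groups $(v-1)IA$ span $ID\cdot IA$. Hence $\psi$ factors through $B_0\otimes_{G'\ast A}K^{ab}$. By Lemma~\ref{lem:B}, this group is $B\otimes_{G'\rtimes A}K^{ab}$, and the claim follows.

The map $G'\to K^{ab}$ which sends $x$ to the class of $x\,s(f(x))^{-1}$ is an $A$-equivariant derivation. It corresponds to a homomorphism of $G'\rtimes A$-modules $\partial\colon IG'\to K^{ab}$, with $\partial(1-k^{-1})=k$ for $k\in K$. Therefore the composite
\[
B\otimes_{G'\rtimes A}K^{ab}\xrightarrow{\ \psi\ }V\xrightarrow{\ \Theta_{G'}\ }B\otimes_{G'\rtimes A}IG'\xrightarrow{\ 1\otimes\partial\ }B\otimes_{G'\rtimes A}K^{ab}
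\]
is the identity. Since $\psi$ is onto, $\Theta_{G'}$ is injective on $V$.
\end{proof}

We can now identify the nonabelian homology groups.

\begin{thm}\label{thm:comp}
Let $G$ and $A$ be any groups acting on each other. Then
\[
H_n(G,A)\cong H_n^A(G,B)\qquad\text{for all }n\ge3,
\]
and $H_2(G,A)$ embeds in $H_2^A(G,B)$.
\end{thm}

\begin{proof}
The maps $F_i\to G$ are surjective, so $B(F_i,A)=B$ for all $i$. Put $P_i=B\otimes_{F_i\rtimes A}IF_i$ and $L_i=\ker\Theta_{F_i}$. By Lemma~\ref{lem:theta}, there is an exact sequence of simplicial groups
\[
1\to L_\bullet\to F_\bullet\otimes A\to P_\bullet\to1.
\]
Every face map of $F_\bullet$ has a degeneracy map as a section. By Proposition~\ref{prop:split}, all face maps of $L_\bullet$ are isomorphisms. So the Moore complex of $L_\bullet$ is trivial in positive degrees, and $\pi_i(L_\bullet)=1$ for $i\ge1$. By the long exact homotopy sequence, the map
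\begin{equation}
H_{i+1}(G,A)=\pi_i(F_\bullet\otimes A)\to\pi_i(P_\bullet)\tag{4.4.1}
\end{equation}
is bijective for $i\ge2$ and injective for $i=1$.

To compute $\pi_i(P_\bullet)$, consider the double complex $C_q(F_i,B)$, with $i\ge0$ and $q\ge1$. Each $F_i$ is free on a basis permuted by $A$. So for fixed $i$, Lemma~\ref{lem:rel}(ii) shows that the homology in the direction of $q$ is $P_i$, concentrated at $q=1$. Hence the total complex has homology $\pi_i(P_\bullet)$ in degree $i+1$.

Now fix $q$. The maps $x\mapsto|x|$ give an $A$-equivariant contraction of the augmented simplicial set $F_\bullet\to G$. The group $C_q(F_i,B)=B\otimes_A\Z[F_i^{\,q}]$ is a functor of the underlying $A$-set of $F_i$. So the homology in the direction of $i$ is $C_q(G,B)$, concentrated at $i=0$. Hence the total complex has homology $H_n^A(G,B)$ in each degree $n\ge2$.

Thus $\pi_i(P_\bullet)\cong H_{i+1}^A(G,B)$ for $i\ge1$, and the theorem follows from (4.4.1).
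\end{proof}

\begin{rem}
(a) The double complex argument is the usual comparison of cotriple homology with the bar construction, which goes back to Barr and Beck \cite{BB66}. For homology of groups with operators, see also \cite{Ina05}.

(b) If $A$ acts trivially on $G$, then $C_q(G,B)=A^{ab}\otimes_\Z\Z[G^q]$. In this case $H_n^A(G,B)$ is the usual homology of $G$ with coefficients in $A^{ab}$; compare \cite{II99}.

(c) In degree $2$ we prove only injectivity, which suffices for Theorem~\ref{thm:finite}.
\end{rem}

The next example shows that Corollary~\ref{cor:classes}(ii) has no analogue for the higher homology groups.

\begin{example}
Let $A=\Z^3$ and $G=\Z^3\times\Z$. Let $G$ act trivially on $A$, and let ${}^{a}(y,t)=(y,t+a\cdot y)$, where the dot is the scalar product. We show that $H_3(G,A)$ has infinite rank.

Here $B=IA$. There is a spectral sequence
\[
E^1_{q,j}=\Tor_j^{\Z A}(IA,\Z[G^q])\ \Longrightarrow\ H_{q+j}(G\rtimes A,IA),
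\]
and $E^2_{3,0}=H_3(G,A)$ by Theorem~\ref{thm:comp}. The abutment lies in a long exact sequence with $H_*(G)$ and $H_*(G\rtimes A)$, so it is finitely generated in each degree. Hence $d^2\colon E^2_{3,0}\to E^2_{1,1}$ has finitely generated cokernel.

The group $E^1_{q,1}=H_2(A,\Z[G^q])$ is the sum, over the $A$-orbits in $G^q$, of the exterior squares of the stabilizers. Choose a generator $y$ of each maximal cyclic subgroup of $\Z^3$, and a generator of $\Lambda^2(y^\perp)\cong\Z$. For $m\ne0$, the element $(my,t)$ has stabilizer $y^\perp$. Send the generator attached to its orbit to $m$ in the $y$-th summand of $\bigoplus_y\Z$, and send the other summands of $E^1_{1,1}$ to zero. This map is onto. It vanishes on boundaries because $m$ is additive, and the differential $E^1_{1,1}\to E^1_{0,1}$ is zero. So $E^2_{1,1}$ has infinite rank, and hence so has $H_3(G,A)$.
\end{example}

\section{Applications to the nonabelian homology of finite groups}

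We now prove the finiteness theorem. In degree $1$ we adapt the averaging argument of \cite[Lemma~3.1]{KT26} to an infinite coefficient group.

\begin{thm}\label{thm:finite}
Let $G$ be a finite group, and let $G$ and $A$ act on each other arbitrarily.
\begin{enumerate}
\item[(i)] For every $n\ge2$, the group $H_n(G,A)$ is annihilated by $|G|$.
\item[(ii)] If $A$ is finitely generated, then $H_n(G,A)$ is finite for every $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:comp} and Lemma~\ref{lem:rel}(i).

Suppose that $A$ is finitely generated. Then $IA$ and $B$ are finitely generated $A$-modules, so each $C_q(G,B)=B\otimes_A\Z[G^q]$ is a finitely generated abelian group. For $n\ge2$, Theorem~\ref{thm:comp} shows that $H_n(G,A)$ is a finitely generated abelian group. By (i), it is finite.

It remains to treat $n=1$. Put $T=G\otimes A$. Since $G$ and $\Aut(G)$ are finite, Lemmas~\ref{lem:conj} and~\ref{lem:schur} show that $[T,T]$ is finite. By Proposition~\ref{prop:ab}, $T^{ab}$ is a quotient of $IA\otimes_AIG$, so it is finitely generated. Hence the intersection of the kernels of all homomorphisms $T\to\Q$ is finite. We show that it contains $\ker\lambda'$.

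Let $E\colon T\to\Q$ be a homomorphism, and put
\[
L(a)=-\frac1{|G|}\sum_{x\in G}E(x\otimes a).
\]
Summing (1.1.1) over $x$ gives $E(g\otimes a)=L({}^{g}a)-L(a)$. Summing (1.1.2) over $g$ shows that $L\colon A\to\Q$ is a homomorphism. Thus $E(g\otimes a)$ is additive in $a$, and (1.1.2) becomes $E(g\otimes b)=E({}^{a}g\otimes b)$. Since ${}^{g}b$ and ${}^{aga^{-1}}b$ are conjugate in $A$, we obtain
\[
L\big({}^{({}^{a}g)}b\big)=L({}^{g}b)=L\big({}^{aga^{-1}}b\big).
\]
So $L$ vanishes on $A'$, and $E=L\circ\lambda'$. Therefore $E$ vanishes on $\ker\lambda'$, as required.
\end{proof}

\begin{cor}
If $G$ and $A$ are finite groups acting on each other, then $H_n(G,A)$ is finite for all $n\ge0$. If $G$ is finite and $A$ is finitely generated, then $G\otimes A$ is finite if and only if $D/A'$ is finite.
\end{cor}

\begin{proof}
The group $H_0(G,A)$ is a quotient of $A$, and $D/A'$ is the image of $\lambda'$. Both statements now follow from Theorem~\ref{thm:finite}(ii).
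\end{proof}

In two natural cases, the answer takes a closed form.

\begin{cor}
Let $G$ and $A$ be groups acting on each other.
\begin{enumerate}
\item[(i)] If $G$ and $A$ are finite of coprime orders, then $H_n(G,A)\cong I(A/D)\otimes_AH_n(G)$ for $n\ge3$.
\item[(ii)] If $A$ is perfect and $D=A$, then $H_n(G,A)=0$ for $n\ge2$. This applies when $A$ is a nonabelian simple group on which $G$ acts nontrivially.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $R=\Z[1/|A|]$. The groups $H_n^A(G,B)$ and $H_n(G)$ are annihilated by $|G|$, so tensoring with $R$ does not change them. By (4.1.1), $B\otimes R\cong I(A/D)\otimes R$. This is a projective $RA$-module with trivial $G$-action, so tensoring with it over $A$ commutes with taking the homology of $\Z[G^\bullet]$. Now apply Theorem~\ref{thm:comp}.

(ii) Here $B=0$ by (4.1.1).
\end{proof}

Finally, we compute the higher homology of the noncompatible pair in \cite[Example~3.7]{KT26}.

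\begin{example}
Let $G$ and $A$ be copies of the Klein four group $\{1,s,t,st\}$, and let $\alpha$ be the automorphism which interchanges $s$ and $t$. In both mutual actions, let $s$ and $st$ act as $\alpha$, and let $t$ act trivially. We claim that
\[
H_n(G,A)\cong(\Z/2)^{n-1}\qquad\text{for all }n\ge3.
\]

We have $D=\{1,st\}$. Taking $g=a=b=s$ in (1.2.1) gives $A'=D$. So $B=I(A/D)\cong\Z$, with $s,t\in A$ acting as $-1$. Since $t$ acts trivially on $G$, the complex $C_\bullet(G,B)$ is the mod $2$ chain complex of $X/\alpha$, where $X$ is the nerve of $G$.

The fixed subspace of $\alpha$ is the nerve of $Z=\{1,st\}$, and $G\rtimes\langle\alpha\rangle$ is the dihedral group $D_8$ of order $8$. Hence $X/\alpha$ is the homotopy pushout of the classifying spaces in the diagram
\[
D_8\longleftarrow Z\times\langle\alpha\rangle\longrightarrow Z.
\]
Write $H^*(Z\times\langle\alpha\rangle,\F_2)=\F_2[z,y]$, with $z$ and $y$ dual to $st$ and $\alpha$. It is well known that $H^n(D_8,\F_2)$ has dimension $n+1$, and that restriction has image $\F_2[y,z^2+zy]$. This ring is invariant under $z\mapsto z+y$, so it does not contain $z^n$ for $n\ge1$. Therefore the Mayer--Vietoris map
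\[
H^n(D_8,\F_2)\oplus H^n(Z,\F_2)\to H^n(Z\times\langle\alpha\rangle,\F_2)
\]
has rank $r_n=\lfloor n/2\rfloor+2$ for $n\ge1$. For $n\ge2$, it follows that
\[
\dim H^n(X/\alpha,\F_2)=(n+2-r_n)+(n-r_{n-1})=n-1.
\]
The claim now follows from Theorem~\ref{thm:comp}.
\end{example}

\end{document}
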